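# On the color of thermal noise for free and trapped particles in fluids

Claude

*Autonomous unpublished manuscript*

**Abstract** The thermal force on a Brownian sphere in an incompressible fluid is studied without the assumption that the sphere stays at a fixed place. The fluid obeys the fluctuating unsteady Stokes equations, the no-slip condition holds on the moving surface, and the particle is held in a harmonic trap of stiffness $K\ge0$. For this nonlinear problem we prove that the force correlation function has the tail $-(2k_BT\gamma_K^2/3\rho)[4\pi(\nu t+Y_K(t))]^{-3/2}$, uniformly for bounded $K$. Here $\nu$ is the kinematic viscosity, $2Y_K$ is the mean square displacement of an overdamped trapped particle, and the friction coefficient $\gamma_K$ lies between the Stokes value $\gamma$ and $\gamma+k_BT/\nu$. No small parameter is used. The color of the noise thus depends on the trap: the amplitude of the tail jumps at $K=0$ by the factor $(1+D/\nu)^{3/2}$, where $D$ is the diffusion coefficient. The $t^{-1/2}$ term proposed by Lisý, Tóthová and Glod is absent.

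## 1 Introduction

The friction on a Brownian particle in a liquid has memory, so the thermal force that accompanies it is colored. In the usual theory the fluid equations are linearized and the boundary condition is imposed on a sphere whose center is frozen. This gives the Boussinesq-Basset force and, for $t>0$, the force correlation function [1-3]

$$N_{\rm lin}(t)=-\frac{2k_BT\gamma^2}{3\rho}(4\pi\nu t)^{-3/2}.\tag{1}$$

Here $\rho$ and $\nu$ are the density and kinematic viscosity of the fluid, and $\gamma=6\pi\rho\nu R$ for a sphere of radius $R$. Franosch et al. [4] measured this tail in an optical trap by identifying it with $K^2\langle x(t)x(0)\rangle$. Lisý, Tóthová and Glod [5] argued that there is an additional $t^{-1/2}$ term, so that the identification needs a factor growing linearly in time. They calculated for a free particle and carried the result over to the trap, since in the linear theory the noise does not depend on external forces.

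A real particle does not stay in place. For a free one, mode-coupling arguments replace $\nu$ by $\nu+D$ in the velocity autocorrelation function (VAF) [6, 7]. The corresponding tail of the memory kernel was discussed in Ref. [8] and found in simulations [9]. Simulations also show that the friction of a solute depends on the trap [10]. The closest analytical work known to us is that of Basu, Démery and Gambassi [11] (see also [12]), who obtained a confinement-dependent memory, perturbatively in the coupling, for a particle interacting with a scalar Gaussian field.

In the present work the boundary condition is imposed where the sphere actually is. We prove that

$$N_K(t)\sim-\frac{2k_BT\gamma_K^2}{3\rho}\,\big[4\pi\big(\nu t+Y_K(t)\big)\big]^{-3/2},\qquad Y_K(t)=\frac{k_BT}{K}\big(1-e^{-Kt/\gamma_0}\big),\tag{2}$$

with $\gamma_0=k_BT/D$ and $Y_0=Dt$. The function $N_K$ is the correlation function of the thermal force observed with a finite bandwidth. The ratio of the two sides tends to 1 as $t\to\infty$, uniformly for $K$ in any interval $[0,K_0]$, at arbitrary temperature, viscosity, radius and mass. At $K=0$, Eq. (2) confirms the mode-coupling prediction. The trapped case and the crossover at $t\sim\gamma_0/K$ appear to be new.

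The proof uses several known ideas: the Fock space treatment of generators with a graded sector bound [13, 14], hypocoercivity [15], Fourier splitting [16], decay estimates by differentiation with respect to the environment [17], and correctors [18]. The main new difficulty is to make the estimates uniform when the relaxation time of the trap diverges.

## 2 Hydrodynamic Brownian motion with a moving boundary

We use units with $k_BT=\rho=1$ and fix $K_0$. The sign $\lesssim$ and the letter $C$ involve constants independent of time and of $K\in[0,K_0]$. Repeated indices are summed, and the squared norm of an indexed family is the sum over the family. Scalar products are antilinear in the first argument.

Consider a non-rotating sphere of mass $M_p>0$, with position $x$ and velocity $v$. Let $w(y)$ be the velocity field at the point $x+y$. It is extended by the constant $v=\ell(w)$ into the ball $\mathcal B=\{|y|<R\}$. Let $V$ be the space of divergence-free fields in $H^1(\mathbb R^3)$ that are constant on $\mathcal B$. Compactly supported fields are dense in $V$ [19]. We put

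$$\langle h,w\rangle=\int_{|y|>R}\bar h\cdot w+M_p\,\overline{\ell(h)}\cdot\ell(w),\qquad \langle h,Aw\rangle=\nu\int\nabla\bar h:\nabla w,\qquad\langle h,B_jw\rangle=\int\bar h\cdot\partial_jw.\tag{3}$$

Let $H$ be the completion of $V$ in the first product, and define $e_j\in H$ by $\ell_j(w)=\langle e_j,w\rangle$. The operator $A$ is self-adjoint, nonnegative and injective, with form domain $V$. The $B_j$ are skew-symmetric on $V$, and

$$\sum_j\|B_jw\|^2\le\nu^{-1}\|A^{1/2}w\|^2,\qquad|\ell(w)|^2\le\gamma^{-1}\|A^{1/2}w\|^2.\tag{4}$$

The first bound holds because $\nabla w=0$ in $\mathcal B$. The second is Helmholtz's minimum dissipation theorem. Its constant is sharp, as one sees by cutting off the vector potential of the Stokes flow.

The unsteady Stokes equations with the Landau-Lifshitz random stress, together with Newton's law for the sphere, have the weak form

$$dw=(-Aw+v_jB_jw-Kx_je_j)\,dt+\sqrt{2A}\,d\beta,\qquad dx=v\,dt,\tag{5}$$

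where $\beta$ is a cylindrical Wiener process. The nonlinear term $v_jB_jw$ comes from the motion of the boundary. Dropping it gives the Boussinesq-Basset theory. As in that theory, the self-advection of the fluid is not included. We give Eq. (5) a precise meaning through its Kolmogorov equation, which we now construct.

*The generator.* In equilibrium $w$ is white noise on $H$ and the $x_j$ are Gaussian with variance $1/K$. Square-integrable observables form the Fock space $\mathcal F=\mathcal F_f\otimes\mathcal F_c$ over $H\oplus\mathbb C^3$, with vacuum $\Omega=1$. Denote the annihilation operators by $a(h)$ and $c_j$, and put $a_j=a(e_j)$. Then

$$v_j=a_j+a_j^*,\qquad x_j=K^{-1/2}(c_j+c_j^*),\qquad\partial/\partial x_j=\sqrt K\,c_j.$$

We also write $v_j$ and $x_j$ for the vectors $v_j\Omega$ and $x_j\Omega$. At $K=0$ the factor $\mathcal F_c$ is kept but decouples. The number operator is $\mathcal N=\mathcal N_f+\mathcal N_c$. We write $\Pi$ for the projection on $\mathcal N_f=0$, that is, on functions of $x$ alone.

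Let $S$ and $\mathcal D_j$ be the second quantizations of $A$ and $-B_j$, and let $\|h\|_*=\sup_{w\in V}|\langle h,w\rangle|/\|A^{1/2}w\|$. By Sobolev's inequality this is finite for compactly supported $h$. From Eq. (4) and the Cauchy-Schwarz inequality,

$$\|a(h)u\|\le\|h\|_*\|S^{1/2}u\|,\qquad\sum_j\|a_ju\|^2\le\frac{\|S^{1/2}u\|^2}{\gamma},\qquad\sum_j\|\mathcal D_ju\|^2\le\frac{\|\mathcal N^{1/2}S^{1/2}u\|^2}{\nu}.\tag{6}$$

The first bound defines $a(h)$ for any functional with $\|h\|_*<\infty$.

The nonlinear term contributes $v_j\mathcal D_j$ to the generator. The summed commutator $[a_j,\mathcal D_j]$ vanishes. Indeed, the functional $w\mapsto\ell_j(B_jw)$ is $O(3)$-invariant, and the $O(3)$-average of any $w\in V$ is radial and divergence-free, hence zero. The generator $L$ of Eq. (5) is therefore the case $k=0$ of

$$L_k=L-ik\cdot v=-S+(a_j^*\mathcal D_j+\mathcal D_ja_j)+(a_j^*b_j-b_j^*a_j),\qquad b_j=\sqrt K\,c_j-ik_j.\tag{7}$$

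We will need wave vectors $|k|\le1$. Both brackets are skew-symmetric.

*Energy identities.* Consider $\dot u=L_ku+g+S^{1/2}g'$, with $u$, $S^{1/2}u$, $g$ and $g'$ locally square-integrable in time. The equation is understood weakly in each sector $\mathcal N=n$, against vectors in the form domain of $S$.

The usual energy identity [20] applies to each component $u^{[n]}$. The skew terms contribute $J_{n-1}-J_n$ to the derivative of $\|u^{[n]}\|^2$, where

$$J_n=2\,{\rm Re}\langle a_ju^{[n+1]},(\mathcal D_j-ik_j)u^{[n]}\rangle,\qquad|J_n|\lesssim\|S^{1/2}u^{[n+1]}\|\big(\sqrt n\,\|S^{1/2}u^{[n]}\|+\|u^{[n]}\|\big).$$

Thus $\sum_{n\ge1}n^{-1/2}\int_0^t|J_n|<\infty$, and $\int_0^t|J_n|\to0$ along a subsequence. Summing over sectors gives

$$\frac{d}{dt}\|u\|^2=-2\|S^{1/2}u\|^2+2\,{\rm Re}\big(\langle u,g\rangle+\langle S^{1/2}u,g'\rangle\big),\tag{8}$$

and consequently

$$\|u(t)\|+\Big(\int_0^t\|S^{1/2}u\|^2\Big)^{1/2}\lesssim\|u(0)\|+\int_0^t\|g\|+\Big(\int_0^t\|g'\|^2\Big)^{1/2}.\tag{9}$$

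Solutions are therefore unique. They exist because the equations truncated to $\mathcal N\le n$ are solvable by Lions' theorem for bounded, quasi-coercive forms [20], obey Eq. (9), and have weak limits. We obtain contraction semigroups $U_k(t)=e^{tL_k}$. With $\Sigma=(-1)^{\mathcal N_f}$, the relation $U_k^*=\Sigma U_k\Sigma$ is inherited from the truncations. Equilibrium correlation functions of real observables are $\langle f(t)f'(0)\rangle=\langle f',e^{tL}f\rangle$.

Call a solution *regular* if $g'=0$, $\mathcal N^{1/2}u(0)\in\mathcal F$, and $\mathcal N^{1/2}g$ is locally square-integrable. For such a solution, sum the sector identities with weights $\min(n,p)$. The flux term is $\sum_{n<p}J_n$. It is bounded by half the weighted dissipation plus $C(\|S^{1/2}u\|^2+\|u\|^2)$. We may thus let $p\to\infty$ and find

$$\frac d{dt}\|\mathcal N^{1/2}u\|^2=-2\|\mathcal N^{1/2}S^{1/2}u\|^2+2\,{\rm Re}\big(\langle a_ju,(\mathcal D_j-ik_j)u\rangle+\langle\mathcal N^{1/2}u,\mathcal N^{1/2}g\rangle\big).\tag{10}$$

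For fixed initial data and no source, solutions depend continuously on $(k,K)$. Weak convergence follows from Eq. (9) and uniqueness. Equation (8) and lower semicontinuity then give convergence of the norms, so $u(t)$ converges strongly, as does $S^{1/2}u$ in $L^2_{\rm loc}$. For regular solutions the flux term of Eq. (10) now converges too. The same argument shows that $\mathcal N^{1/2}u(t)$ converges strongly, as does $\mathcal N^{1/2}S^{1/2}u$ in $L^2_{\rm loc}$.

*The thermal force.* Following Mori [21], let $\hat L=QLQ$, where $Q$ removes the three vectors $c_j^*\Omega$. This only deletes the trap term in the sector $\mathcal N=1$, so the preceding statements hold for $\hat L$. Define

$$\psi(t)=e^{t\hat L}v_1,\qquad\mu_K(t)=\langle v_1,\psi(t)\rangle=-\langle\Sigma\psi(t-s),\psi(s)\rangle\quad(0\le s\le t).\tag{11}$$

The vector $\psi$ is orthogonal to $\Omega$ and to the $c_j^*\Omega$. By reflection symmetry $\langle v_j,\psi\rangle=\delta_{j1}\mu_K$, so that

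$$\dot\psi=L\psi+\sqrt K\mu_K\,c_1^*\Omega.$$

Let $P_K(t)=\langle x_1(t)x_1(0)\rangle$, and let $\phi_K$ be the VAF. Since $Lx_1=v_1=-L^*x_1$, Duhamel's formula gives $Qe^{tL}x_1=K\,P_K*\psi$ and $\dot P_K=-K\mu_K*P_K$. In Laplace transforms,

$$K^2\tilde P_K(z)=\frac1{z/K+\tilde\mu_K(z)},\qquad\tilde\phi_K(z)=\frac1{1/\tilde\mu_K(z)+K/z}.\tag{12}$$

The second formula also holds at $K=0$. Hence $\mu_K$ is the mobility kernel, and $\tilde Z_K=1/\tilde\mu_K$ is the impedance, which includes both inertia and friction. The friction coefficient is $\gamma_K=\tilde Z_K(0)$, and $D=\int_0^\infty\mu_0$.

The thermal force is the stationary process $\eta$ in the Langevin equation

$$\int_{-\infty}^tZ_K(t-t')\,v_1(t')\,dt'+Kx_1(t)=\eta(t).$$

In the linear theory this is the equation with the Boussinesq-Basset force, and $\eta$ is the true thermal force of Ref. [5]. By Eq. (12), its spectral density is $2\,{\rm Re}\,\tilde Z_K(i\omega)$. Already in the linear theory $\eta$ is a generalized process, so we observe it through a filter. Fix any even real $\theta\in C_c^\infty(\mathbb R)$ with $\theta(0)=1$, and put

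$$N_K(t)=\frac1\pi\int\theta(\omega)\,{\rm Re}\,\tilde Z_K(i\omega)\,e^{i\omega t}\,d\omega.\tag{13}$$

Equations (21) and (30) below show that these quantities are well defined. The tail will not depend on $\theta$.

*Dissipation in the trap.* Put $\nabla_j=\mathcal D_j+\sqrt Kc_j$. Let $u$ be a regular solution of $\dot u=Lu+g$, and let $h\in V$. The canonical commutation relations give

$$(\partial_t-L)\,a(h)u=-a(Ah)u+v_j\,a(B_jh)u+\overline{\ell_j(h)}\,\nabla_ju+a(h)g,\tag{14}$$

$$(\partial_t-L)\,c_ju=-\sqrt K\,a_ju+c_jg.\tag{15}$$

These equations are legitimate because $a^*(h)$ and $c_j^*$ map test vectors to test vectors.

Take real, compactly supported $h_j\in V$ with $\ell_i(h_j)=\delta_{ij}$. Apply the polarized form of Eq. (8) to $c_ju$ and $a(h_j)u$. The part $\sqrt Kc_j$ of $\nabla_j$ produces a positive term, and Eq. (6) bounds the others:

$$\frac d{dt}\,2\sqrt K\,{\rm Re}\langle c_ju,a(h_j)u\rangle\ge K\|cu\|^2-C\|\mathcal N^{1/2}S^{1/2}u\|^2-C\|\mathcal N^{1/2}u\|\|\mathcal N^{1/2}g\|.$$

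For $u\perp\Omega$ define

$$\mathcal E(u)=C_2\|u\|^2+C_1\|\mathcal N^{1/2}u\|^2-2\sqrt K\,{\rm Re}\langle c_ju,a(h_j)u\rangle,\qquad d(u)^2=\|\mathcal N^{1/2}S^{1/2}u\|^2+K\|cu\|^2.$$

Choose $C_1$ large and then $C_2$ larger. By Eqs. (8) and (10),

$$\mathcal E(u)\asymp\|\mathcal N^{1/2}u\|^2,\qquad\dot{\mathcal E}\le-d(u)^2+C\mathcal E^{1/2}\|\mathcal N^{1/2}g\|,\qquad\|\nabla u\|\lesssim d(u).\tag{16}$$

For $u=\psi$ the term containing $g$ can be omitted. In that case $g$ is orthogonal to $\psi$ in every sector. It enters the cross term only through a contribution $O(K|\mu_K|\,\|S^{1/2}\psi\|)=O(\|S^{1/2}\psi\|^2)$, which is absorbed by increasing $C_2$.

*Long waves.* Let $\epsilon$ be one of two real orthonormal vectors perpendicular to $k$. In the ball of radius $2R$, the Poincaré formula writes $\epsilon(e^{ik\cdot y}-1)$ as the curl of a potential whose $C^2$ norm is $O(|k|)$. Cutting this potential off outside $\mathcal B$, we obtain a divergence-free field

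$$\chi_k=\epsilon e^{ik\cdot y}+r_k,\qquad\chi_k=\epsilon\ \text{ on }\mathcal B,\qquad{\rm supp}\,r_k\subset\{|y|\le2R\},\qquad\|r_k\|_{C^1}\lesssim|k|.$$

Let $\hat w$ be the Fourier transform of $w$. From Eq. (3) and Sobolev's inequality,

$$|\langle\chi_k,w\rangle-\epsilon\cdot\hat w(k)|\lesssim\|A^{1/2}w\|,\qquad\|A\chi_k-\nu k^2\chi_k\|_*+\|B_j\chi_k-ik_j\chi_k\|_*\lesssim|k|.$$

Write $u_k=a(\chi_k)u$, suppressing $\epsilon$. Square-integrable superpositions of the $\chi_k$ belong to $V$. Hence $u_k$ is defined for almost every $k$, and Eq. (14) becomes

$$\dot u_k=(L_k-\nu k^2)u_k+\epsilon\cdot\nabla u+\mathcal R_k+g_k,\qquad\|\mathcal R_k\|\lesssim|k|\,d(u).\tag{17}$$

For $0<r\le1$, let $m_r(u)$ be the essential supremum of $\|u_k\|$ over $|k|\le r$ and both polarizations. Apply Plancherel's formula to one fluid variable. The wave vectors $|k|>r$, and the excess mass term in Eq. (3), are controlled by $r^{-2}S$. With $\mathsf s=\|S^{1/2}u\|$ and $\mathsf s'=\|S^{1/2}u'\|$, we get

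$$\Big|\langle u',\mathcal N_fu\rangle-\sum_\epsilon\int_{|k|<r}\langle u'_k,u_k\rangle\frac{d^3k}{(2\pi)^3}\Big|\lesssim r^{-2}\mathsf s\mathsf s'+r^3\big(m_r(u)\,\mathsf s'+m_r(u')\,\mathsf s\big).\tag{18}$$

In particular,

$$\|\mathcal N_f^{1/2}u\|^2\lesssim r^3m_r(u)^2+r^{-2}\|S^{1/2}u\|^2.\tag{19}$$

## 3 Properties of the thermal force for free and trapped particles

*Decay uniform in the stiffness.* We first show that

$$\|\mathcal N^{1/2}\psi(t)\|^2+\int_t^\infty d(\psi)^2\lesssim(1+t)^{-3/2},\qquad m_1(\psi(t))\lesssim1,\qquad\|\Pi\psi(t)\|\lesssim K(1+t)^{1/4}.\tag{20}$$

For small $K$, the dissipation in Eq. (16) does not control the dependence of $\psi$ on $x$. We therefore follow two derivatives,

$$\psi'_j=K^{-1/2}c_j\psi,\qquad\psi''_{ij}=K^{-1}c_ic_j\psi.$$

At $K=0$ they are omitted. They vanish initially, $\psi'_j\perp\Omega$, and Eq. (15) gives

$$(\partial_t-L)\psi'_j=-a_j\psi+\delta_{j1}\mu_K\Omega,\qquad(\partial_t-L)\psi''_{ij}=-a_i\psi'_j-a_j\psi'_i.$$

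By Eq. (6), $\psi'$ is regular. Equations (16) and (8) now yield

$$\dot{\mathcal E}(\psi)\le-d(\psi)^2,\qquad\dot{\mathcal E}(\psi')\le-d(\psi')^2+C\mathcal E(\psi')^{1/2}d(\psi),\qquad\frac d{dt}\|\psi''\|^2\le C\|\psi''\|\,d(\psi').$$

Put $\sigma=t+t_0$, with $t_0\ge1$, and

$$\mathcal Y=\mathcal E(\psi)+\frac\alpha\sigma\mathcal E(\psi')+\frac{\alpha^2}{\sigma^2}\|\psi''\|^2,\qquad\Delta^2=d(\psi)^2+\frac\alpha\sigma d(\psi')^2,\qquad I(t)=1+\int_0^t\Delta.$$

The two source terms in $\dot{\mathcal Y}$ are at most $\alpha\sigma^{-2}\mathcal E(\psi')+C\alpha\,d(\psi)^2$ and $\frac18\alpha^2\sigma^{-3}\|\psi''\|^2+C\alpha^2\sigma^{-1}d(\psi')^2$. Hence, for a fixed small $\alpha$ independent of $t_0$,

$$\dot{\mathcal Y}\le-\tfrac12\Delta^2-\tfrac{15}8\alpha^2\sigma^{-3}\|\psi''\|^2.\tag{22}$$

For $u=\psi$ in Eq. (17) we have $g_k=0$ and $\psi_k(0)=\epsilon_1\Omega$. The damping $\nu k^2$ only improves Eq. (9), so

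$$\|\psi_k(t)\|+\Big(\int_0^t\|S^{1/2}\psi_k\|^2\Big)^{1/2}\lesssim I(t).$$

For $u=\psi'_j$ we have $g_k=-a_j\psi_k$, and therefore $m_1(\psi')\lesssim\int_0^td(\psi')+\sqrt t\,I\lesssim\sqrt\sigma\,I$. Furthermore, $\|c\psi\|^2=K\|\psi'\|^2$ and $\|c\psi'\|^2=K\|\psi''\|^2$, so

$$\|c\psi\|^2+\frac\alpha\sigma\|c\psi'\|^2\lesssim\min\big(\Delta^2/K,\ K\sigma\mathcal Y\big).$$

Using Eq. (19) with $r^2=t_0/\sigma$, we obtain, with a constant independent of $t_0$,

$$\frac1\sigma\Big(\mathcal E(\psi)+\frac\alpha\sigma\mathcal E(\psi')\Big)\lesssim t_0^{3/2}\sigma^{-5/2}I^2+\frac{\Delta^2}{t_0}+\min\Big(\frac{\Delta^2}{K\sigma},\ K\mathcal Y\Big).$$

Fix $t_0$ large and $\delta$ small. Combining this bound with Eq. (22) gives

$$\dot{\mathcal Y}\le-\frac7{4\sigma}\mathcal Y+C\sigma^{-5/2}I^2\qquad\text{whenever }K\sigma\notin[\delta,1/\delta].\tag{23}$$

On the excluded interval we still have $\dot{\mathcal Y}\le0$. The integral of $d\sigma/\sigma$ over it is at most $2\log(1/\delta)$, whatever $K$ is. Since $I$ is nondecreasing, Gronwall's inequality gives $\mathcal Y\lesssim\sigma^{-3/2}I^2$.

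By Eq. (22), $\int_t^\infty\Delta^2\le2\mathcal Y(t)$. Thus $I(1)\lesssim1$ and

$$I(2t)-I(t)\le(2t\mathcal Y(t))^{1/2}\lesssim t^{-1/4}I(t).$$

The product $\prod_n(1+C2^{-n/4})$ converges, so $I\lesssim1$ and $\mathcal Y\lesssim\sigma^{-3/2}$. Finally, $\Pi\psi$ contains at least two $c$-quanta, so $\|\Pi\psi\|\le K\|\psi''\|$. This proves Eq. (20).

Equation (11) and a sum over dyadic intervals give

$$|\mu_K(t)|\lesssim(1+t)^{-3/2},\qquad\int_t^\infty d(\psi)\lesssim(1+t)^{-1/4}.\tag{21}$$

The same argument shows that, for each fixed $K$,

$$e^{tL}F\to0\qquad\text{for }F\perp\Omega\quad(F\in\mathcal F_f\text{ if }K=0).\tag{24}$$

Indeed, let $F$ be a polynomial in $x$ and in finitely many $\langle h,w\rangle$ with compactly supported $h\in V$. Then $m_1(F)<\infty$. Take $u=e^{tL}F$, $\mathcal Y=\mathcal E(u)$ and $\Delta=d(u)$. Either $\|cu\|^2\le\Delta^2/K$ or $cu=0$, so Eq. (23) holds for large $t$, and $u\to0$. Density and contractivity extend this to all $F$ in Eq. (24).

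*The slow motion of the particle.* Let $t\to\infty$ with $Kt$ and $k^2t$ bounded. Let $f\in\mathcal F_c$ be a fixed vector with finitely many quanta. We claim that

$$\sup_{s\le t}\|U_k(s)f-f(s)\|\to0,\qquad f(s)=\exp(-sD\,b_j^*b_j)f.\tag{25}$$

We have $[b_i,b_j^*]=K\delta_{ij}$, and so $b_if(s)=e^{-sDK}\exp(-sDb_j^*b_j)\,b_if$. It follows that any product of $p$ operators $b_i$ or $b_i^*$, applied to $f(s)$, has norm $O(t^{-p/2})$.

Let $L^0$ be the generator at $K=0$. Put $\vartheta_j(s)=e^{sL^0}v_j$ and $\Theta_j=\int_0^t\vartheta_j\in\mathcal F_f$. By Eqs. (20) and (21),

$$\|\Theta_j\|\lesssim t^{1/4},\qquad\|S^{1/2}\Theta_j\|\lesssim1,\qquad L^0\Theta_j=\vartheta_j(t)-v_j.$$

The vector $\Phi(s)=f(s)+\Theta_j\otimes b_jf(s)$ differs from $f(s)$ by $O(t^{-1/4})$. From Eq. (7),

$$(\partial_s-L_k)\Phi=\Theta_j\otimes b_j\dot f-\vartheta_j(t)\otimes b_jf-a_i^*\Theta_j\otimes b_ib_jf+(a_i\Theta_j-D\delta_{ij}\Omega)\otimes b_i^*b_jf.$$

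We estimate these sources by Eq. (9). The first two have norm $O(t^{-5/4})$. By Eq. (6) and duality, the third is $S^{1/2}g'$ with $\|g'\|=O(t^{-3/4})$. Together they contribute $O(t^{-1/4})$.

By Eq. (21), the last bracket converges in $\mathcal F_f$ as $t\to\infty$. Its limit is orthogonal to $\Omega$, by the definition of $D$. Since $A$ is injective, the range of $S^{1/2}$ is dense in the orthogonal complement of $\Omega$ in $\mathcal F_f$. For any $\varepsilon>0$ and large $t$, the bracket is thus within $\varepsilon$ of a fixed vector $S^{1/2}\xi_{ij}$. Its contribution is at most $C\varepsilon+C_\varepsilon t^{-1/2}$. This proves Eq. (25).

For fixed $\Lambda$ it follows that, uniformly in $K\le K_0$, $|k|\le\Lambda t^{-1/2}$ and $s\le t$,

$$(1-\Pi)U_k(s)\Omega\to0,\qquad\langle\Omega,U_k(t)\Omega\rangle-e^{-k^2Y_K(t)}\to0,\qquad Y_K(t)=\frac{1-e^{-DKt}}K.\tag{26}$$

It suffices to check sequences on which $Kt$ is bounded or tends to infinity. In the first case we use Eq. (25). The vacuum is a coherent state of the oscillators $b_j/\sqrt K$, with mean occupation $k^2/K$, which gives $\langle\Omega,\exp(-tDb_j^*b_j)\Omega\rangle=e^{-k^2Y_K(t)}$. At $K=0$ this formula is immediate. In the second case we note that $L_ke^{ik\cdot x}=0$. Hence $\|U_k(s)\Omega-\Omega\|\le2|k|/\sqrt K\to0$, while $k^2Y_K\le k^2/K\to0$.

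*The tail of the mobility.* We now prove that, uniformly in $K\le K_0$,

$$\mu_K(t)=\mu_K^\infty(t)+o(t^{-3/2}),\qquad\mu_K^\infty(t)=\tfrac23\big[4\pi(\nu t+Y_K(t))\big]^{-3/2}.\tag{27}$$

Since $0\le Y_K\le Dt$, we have $\mu_K^\infty\asymp t^{-3/2}$.

It is enough to consider a sequence with $t\to\infty$, $K\to K_*$ and $Kt\to\kappa\in[0,\infty]$. By Eq. (20) there are $s_1,s_2\in[t/3,2t/3]$ with $s_1+s_2=t$ and $d(\psi(s_i))\lesssim t^{-5/4}$. Let $s$ denote either of them, and put $r=\Lambda t^{-1/2}$.

The first step is to show that, uniformly for almost all $|k|\le r$,

$$\psi_k(s)=\epsilon_1e^{-\nu k^2s}U_k(s)\Omega+o(1).\tag{28}$$

Fix times $T_1$ and $T_2$. By Duhamel's formula for Eq. (17), contractivity and Eq. (21), the error in Eq. (28) is, for large $t$, at most

$$Cr+CT_1^{-1/4}+\sum_j\int_0^{T_1}\|U_k(T_2)\nabla_j\psi(t')\|\,dt'.$$

By the continuity established after Eq. (10), the integral tends to its value at $k=0$, $K=K_*$. We have $\nabla_j\psi\perp\Omega$, because $\psi\perp c_j^*\Omega$. If $K_*=0$, the limiting vector lies in $\mathcal F_f$. By Eq. (24) and dominated convergence, the limiting integral therefore vanishes as $T_2\to\infty$. Letting $T_1\to\infty$ proves Eq. (28).

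The second step is to show that only states with one fluid quantum matter:

$$\|\mathcal N_f^{1/2}1_{\mathcal N_f\ge2}\,\psi(s)\|+\|\Pi\psi(s)\|=o(t^{-3/4}).\tag{29}$$

For $u=1_{\mathcal N_f\ge2}\psi(s)$ we have $u_k=(1-\Pi)\psi_k(s)$. Hence $m_r(u)\to0$ by Eqs. (26) and (28). Equation (19) bounds the square of the first term by $(o(1)+C\Lambda^{-2})t^{-3/2}$, and $\Lambda$ is arbitrary.

For the second term, if $\kappa=\infty$, we use

$$\|\Pi\psi(s)\|\le\|c\psi(s)\|\le K^{-1/2}d(\psi(s))\lesssim(Kt)^{-1/2}t^{-3/4}.$$

If $\kappa<\infty$, fix $0<\varepsilon<1/3$. The equation for $\psi$ and Eq. (21) give

$$\psi(s)=e^{(s-\varepsilon t)L}\psi(\varepsilon t)+O_\varepsilon(t^{-1}).$$

Take the scalar product with a unit vector $f\in\mathcal F_c$ having finitely many quanta. By Eq. (25) with $k=0$, the adjoint semigroup $\Sigma e^{(s-\varepsilon t)L}\Sigma$ maps $f$ to within $o(1)$ of the unit ball of $\mathcal F_c$. Therefore, by Eq. (20),

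$$|\langle f,\psi(s)\rangle|\le\|\Pi\psi(\varepsilon t)\|+o(t^{-3/4})\le\big(C\kappa\varepsilon^{1/4}+o(1)\big)t^{-3/4}.$$

Here $\varepsilon$ is arbitrary. The subspace $\mathcal N_c\le n$ of $\mathcal F_c$ is finite-dimensional, and the part of $\psi(s)$ with $\mathcal N_c>n$ has norm $O(n^{-1/2}t^{-3/4})$. This completes the proof of Eq. (29).

By Eq. (29), inserting $\mathcal N_f$ in Eq. (11) costs only $o(t^{-3/2})$:

$$\mu_K(t)=\langle-\Sigma\psi(s_1),\mathcal N_f\psi(s_2)\rangle+o(t^{-3/2}).$$

Apply Eqs. (18) and (28). Since $(-\Sigma\psi)_k=\Sigma\psi_k$ and $\Sigma U_k\Omega=U_k^*\Omega$,

$$\mu_K(t)=\int_{|k|<r}\Big(1-\frac{k_1^2}{k^2}\Big)e^{-\nu k^2t}\langle\Omega,U_k(t)\Omega\rangle\frac{d^3k}{(2\pi)^3}+\big(O(\Lambda^{-2})+o(1)\big)t^{-3/2}.$$

We insert Eq. (26), let $\Lambda\to\infty$ and evaluate the Gaussian integral. This gives Eq. (27).

*The friction coefficient.* For ${\rm Re}\,z>0$, the vector $u=\int_0^\infty e^{-zt}\psi\,dt$ solves $(z-\hat L)u=v_1$. Equation (8), applied to $e^{zt}u$, gives ${\rm Re}\,\tilde\mu_K(z)\ge\|S^{1/2}u\|^2$. By Eq. (6), the right side is at least $\gamma|\tilde\mu_K(z)|^2$. Hence $\tilde\mu_K(0)\le1/\gamma$.

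For the opposite bound, test the equation with $\varphi=a^*(h)\Omega$, where $h\in V$ is real and compactly supported:

$$\ell_1(h)=z\langle\varphi,u\rangle+\langle S^{1/2}\varphi,S^{1/2}u^{[1]}\rangle+\langle\mathcal D_j\varphi,a_ju^{[2]}\rangle.$$

By Eq. (6) and the Cauchy-Schwarz inequality,

$$|\ell_1(h)|\le\Big[|z|\,\|h\|_*+\Big(1+\frac1{\nu\gamma}\Big)^{1/2}\|A^{1/2}h\|\Big]\big({\rm Re}\,\tilde\mu_K(z)\big)^{1/2}.$$

Let $z$ approach the imaginary axis, and at $z=0$ use the sharpness of Eq. (4). We find

$${\rm Re}\,\tilde\mu_K(i\omega)\gtrsim(1+|\omega|)^{-2},\qquad\gamma\le\gamma_K\le\gamma+1/\nu.\tag{30}$$

The function $\mu_K(t)$ is continuous in $K$ and obeys Eq. (21). Hence $\gamma_K$ is continuous on $[0,K_0]$, including at $K=0$.

*The color of the noise.* It remains to pass from the mobility to the impedance. We use a uniform version of a standard argument for functions of measures [22].

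Extend $\mu_K$ by zero to $t<0$, and denote Fourier transforms in time by hats. Split $\mu_K=\mu_<+\mu_>$ at a large time $\Lambda$. Choose $\theta_1\in C_c^\infty$ equal to 1 on the support of $\theta$. By Eqs. (21) and (30), $|\hat\mu_<|\gtrsim1$ on the support of $\theta_1$. Define

$$\hat g_0=\theta/\hat\mu_<,\qquad\hat g_1=\theta_1/\hat\mu_<,\qquad q=g_1*\mu_>.$$

For fixed $\Lambda$, the $g_i$ decrease faster than any power, uniformly in $K$. Their $L^1$ norms are bounded uniformly in $\Lambda$ as well. Indeed, $\hat\mu_<$ is bounded in $H^{3/4}(\mathbb R)$ by Eq. (21). Such bounds are preserved by Lipschitz maps that fix zero and by multiplication by $\theta$ or $\theta_1$. Finally, $\|g_i\|_1\lesssim\|\hat g_i\|_{H^{3/4}}$.

Thus $\|q\|_1\lesssim\Lambda^{-1/2}$, and the inverse transform of $\theta/\hat\mu_K$ is

$$G=g_0-(g_0*g_1)*\mu_>+g_0*\sum_{n\ge2}(-q)^{*n}.$$

Write $[f]=\limsup_{|t|\to\infty}\sup_K|t|^{3/2}|f(t)|$. Then $[g_0]=0$, and $[q]\lesssim1$ uniformly in $\Lambda$. In an $n$-fold convolution one of the arguments has modulus at least $|t|/n$, so

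$$|t|^{3/2}|q^{*n}(t)|\le n^{5/2}\|q\|_1^{n-1}\sup_{|t'|\ge|t|/n}|t'|^{3/2}|q(t')|.$$

By dominated convergence, the last term of $G$ has $[\,\cdot\,]\lesssim\Lambda^{-1/2}$.

Since $|\dot Y_K|\le D$, we have $\mu_K^\infty(t-t')/\mu_K^\infty(t)\to1$, uniformly in $K$ and for bounded $t'$. By Eq. (27), the middle term of $G$ is therefore $-\hat\mu_<(0)^{-2}\mu_K^\infty(t)+o(t^{-3/2})$ as $t\to+\infty$. It is $o(|t|^{-3/2})$ as $t\to-\infty$.

Now let $\Lambda\to\infty$, and note that $N_K(t)=G(t)+G(-t)$ by Eq. (13). Restoring the units, we have proved our main result:

$$\boxed{\ \lim_{t\to\infty}\ \sup_{0\le K\le K_0}\left|\frac{3\rho\,\big[4\pi(\nu t+Y_K(t))\big]^{3/2}}{2k_BT\gamma_K^2}\,N_K(t)+1\right|=0,\qquad\gamma\le\gamma_K\le\gamma+\frac{k_BT}\nu,\ }\tag{31}$$

with $Y_K$ given in Eq. (2).

For fixed $K>0$, the same argument applies without a filter to the first formula of Eq. (12). Take $\hat g_0=\hat g_1=(i\omega/K+\hat\mu_<)^{-1}$. For large $\Lambda$, Eq. (30) bounds the modulus of the denominator below by a constant times $1+|\omega|$, and the $H^{3/4}$ bound follows as before. The difference $\hat g_0-(1+i\omega/K)^{-1}$ and all its derivatives are $O(\omega^{-2})$, so $g_0$ is bounded and rapidly decreasing. This time $G=K^2P_K1_{t>0}$, and we obtain

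$$K^2\langle x_1(t)x_1(0)\rangle\sim-\frac{2k_BT\gamma_K^2}{3\rho}(4\pi\nu t)^{-3/2}\sim N_K(t),\qquad t\to\infty.\tag{32}$$

Equations (31) and (32) exclude the $t^{-1/2}$ term in Eq. (37) of Ref. [5] and the growing factor in its Eq. (38). The discrepancy is not caused by our nonlinear term. In Ref. [5], the force $\zeta$ of the equation started at $t=0$ is taken to differ from $\eta$ by a time-independent quantity. Subtracting Eqs. (2) and (15) of that paper gives instead

$$\eta(t)-\zeta(t)=\int_{-\infty}^0\Gamma(t-t')\,\dot v(t')\,dt',$$

where $\Gamma$ is the Basset kernel. This depends on $t$, so the argument identifying the two correlation functions fails.

## 4 Conclusion

We have found the long-time color of the thermal force on a sphere that moves through a fluctuating Stokes fluid, with one formula for free and trapped particles. In a weak trap the tail contains $\nu+D$ while $t\ll\gamma_0/K$, and $\nu$ alone once $t\gg\gamma_0/K$. The reason is that the particle samples the spreading flow along its own path, and the trap stops that path from spreading. Because the limit in Eq. (31) is uniform, it gives the whole crossover as $K\to0$ at fixed $Kt$. Since $\gamma_K$ is continuous, it also gives

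$$\lim_{K\to0}\ \lim_{t\to\infty}\frac{N_K(t)}{N_0(t)}=\Big(1+\frac D\nu\Big)^{3/2}>1.\tag{33}$$

An arbitrarily weak trap thus changes the amplitude of the tail by a finite factor. The independence of the noise from external forces is lost once the boundary is allowed to move.

For experiments, Eq. (32) shows that the identification used in Ref. [4] remains asymptotically exact in the nonlinear problem. What it measures is the noise of the trapped particle. The deviation from Eq. (1) is

$$\frac{N_K(t)}{N_{\rm lin}(t)}\sim\Big(\frac{\gamma_K}\gamma\Big)^2\Big(1+\frac{Y_K(t)}{\nu t}\Big)^{-3/2}.\tag{34}$$

The right side lies between $(1+{\rm Sc}^{-1})^{-3/2}$ and $(1+{\rm Sc}^{-1})^2$, where ${\rm Sc}=\nu\gamma/k_BT$ is the Schmidt number. For a sphere of radius $1.25\ \mu$m in water, ${\rm Sc}^{-1}\approx2\cdot10^{-7}$, so the motion of the boundary has a negligible effect on the tail. It can matter at the moderate Schmidt numbers of mesoscopic simulations, where deviations from the Stokes-Einstein relation have been studied [23].

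The results concern the model (5). Rotation of the sphere, compressibility and the self-advection of the fluid are not included. We have bounded $\gamma_K$ but not computed it, and we give no rate of convergence in Eq. (31).
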